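\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rpd}{\Omega_p}
\newcommand{\To}{\longrightarrow}
\newcommand{\A}{\mathcal{A}b}
\newcommand{\Ch}{\mathcal{C}h}
\newcommand{\dCh}{d\mathcal{C}h}
\newcommand{\dAb}{d\mathcal{A}b}
\numberwithin{equation}{section}

\begin{document}

\title[The dendroidal Dold-Kan correspondence]{The dendroidal Dold-Kan correspondence \\ by inclusion-exclusion}
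\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dold-Kan correspondence of Guti\'errez, Lukacs
and Weiss for planar dendroidal abelian groups, and determine its range of
validity. It holds as stated for trees without nullary vertices. For
arbitrary trees it is false as stated, and holds exactly for those groups
whose normalized complex is defined. A corrected notion of complex gives an
equivalence for all dendroidal abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dold and Kan \cite{dold, kan}, a simplicial abelian group can
be recovered from its normalized chain complex, and every non-negatively
graded chain complex arises in this way. In other words, there is an
equivalence of categories
$$
\xymatrix{
N_s\colon s\A \ar@<3pt>[r] & \ar@<3pt>[l] \Ch\colon \Gamma_s.
}
$$
Many indexing categories other than $\Delta$ admit such a theorem, and general
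criteria are given in \cite{slominska, lackstreet, berger, walde, li, warg}.

The dendroidal sets of Moerdijk and Weiss \cite{MW} are obtained by enlarging
$\Delta$ to a category of trees. For the category $\rpd$ of planar trees,
Guti\'errez, Lukacs and Weiss introduced a category $\dCh$ of dendroidal
complexes. Their main theorem \cite[Theorem~7.3]{GLW} asserts that two
explicit functors
$$
\xymatrix{
N\colon \dAb \ar@<3pt>[r] & \ar@<3pt>[l] \dCh\colon \Gamma
}
$$
form an equivalence, where $\dAb$ is the category of presheaves of abelian
groups on~$\rpd$. (We refer throughout to the arXiv version of \cite{GLW}.
For a different construction, on non-planar trees, see \cite{BN}.)

In this paper we give a short proof of that theorem, which first has to be
corrected. The trees of \cite{GLW} may have nullary vertices, and in that
generality \emph{the statement is false}: the constant presheaf $\Z$ has no
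normalized complex and is not isomorphic to any $\Gamma C$
(Example~\ref{counterexample} and Remark~\ref{robust}). We have not found
this noted elsewhere. We prove the following.
\begin{itemize}
\item[{\rm (i)}] On trees without nullary vertices the theorem holds as
stated (Theorem~\ref{main}).
\item[{\rm (ii)}] On all trees, $N$ and $\Gamma$ form an equivalence between
$\dCh$ and the full subcategory of $\dAb$ on which $N$ is defined
(Theorem~\ref{main}).
\item[{\rm (iii)}] On all trees, the whole of $\dAb$ is equivalent to a
category of complexes with a corrected composition law
(Theorem~\ref{twisted}).
\end{itemize}

The argument of \cite{GLW} builds a Moore complex and two subcomplexes by
case analysis, splits it by two elimination procedures, and proves
$\Gamma NA\To A$ injective by means of partial orders on sets of
epimorphisms. We replace all of this by one cancellation
(Lemma~\ref{cancel}) in an alternating sum of endomorphisms of a tree. It
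shows that every dendroidal abelian group is generated by its normalized
elements, and this makes $\Gamma NA\To A$ both surjective and injective.
Sections~2 and~3 only serve to set up the two functors; they include a proof
that $\Gamma$ is well defined, which is merely observed in \cite{GLW}.

The method has a simplicial model. For linear trees our sum is, up to
reversing the order, the projector of Dold and Puppe \cite{doldpuppe} in the
expanded form used by Dyckerhoff \cite[Section~2]{dyckerhoff}, who also
concludes by showing that normalization detects isomorphisms. The definitions
of $\dCh$, $N$, $\Gamma$ and the comparison map, and the deduction of
$N\Gamma=\id$ from the splitting, come from \cite{GLW}. The proof of (iii)
follows the Morita-theoretic pattern of \cite{slominska, li, warg}. As we
recall, trees are also among the examples announced in \cite{berger}. The
proofs of (i) and (ii) rely on no result of \cite{GLW} and on none of the
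general criteria.

\section{Trees and the dendroidal category}

Our trees are finite, rooted and planar, with the root at the bottom. A vertex
$v$ has an outgoing edge $\out(v)$ and a linearly ordered set $\inn(v)$ of
incoming edges. It is \emph{nullary}, \emph{unary} or \emph{binary} if it has
zero, one or two incoming edges. An edge is \emph{inner} if it joins two
vertices, and a \emph{leaf} if it is not the output of any vertex. We write
$U(T)$ for the set of unary vertices of $T$, and for $v\in U(T)$ we regard
$\inn(v)$ as an edge. A tree is \emph{open} if it has no nullary vertices, and
a \emph{corolla} if it has exactly one vertex. The \emph{linear} tree $L_n$
has $n$ vertices, all of them unary.

A \emph{subtree} of $T$ is either a single edge, or a non-empty connected set
of vertices together with all the edges attached to them. The vertices of $T$
freely generate a non-symmetric coloured operad, whose colours are the edges
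and whose operations are the subtrees; the single edges are the identities.
The category $\rpd$ has trees as objects and the maps between these operads as
morphisms. A subtree is determined by its root and its leaves, so a morphism
is determined by its effect on edges. Isomorphisms between planar trees are
unique, and we use them to identify isomorphic trees.

A map is a \emph{monomorphism} if it is injective on edges. The \emph{faces}
of $T$ are the following monomorphisms. An \emph{inner face}
$\partial_e\colon T/e\To T$ is given by contracting an inner edge $e$; it
sends the merged vertex to the subtree formed by the two ends of $e$. An
\emph{outer face} is the inclusion of a subtree with one vertex fewer than
$T$. We call an outer face a \emph{top face} if this subtree contains the root
edge of $T$.

For $J\subseteq U(T)$, the \emph{collapse} $\sigma_J\colon T\To T\backslash J$
erases each $v\in J$ and identifies $\inn(v)$ with $\out(v)$. The collapses
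$\sigma_v$ of single vertices are the \emph{degeneracies}. The next lemma is
standard; compare \cite[Section~3]{MW}.

\begin{lem}\label{factor}
Every map $f\colon R\To T$ factors uniquely as $f=d\sigma_J$ with $d$ a
monomorphism. Every monomorphism into $T$ is given, in a unique way, by
choosing a subtree of $T$, called its \emph{span}, and contracting some inner
edges of that subtree.
\end{lem}
\begin{proof}
The set $J$ has to consist of the vertices that $f$ sends to identities. With
this choice $f=d\sigma_J$ for a unique map $d$, which sends each vertex to a
subtree with at least one vertex. These subtrees are grafted root to leaf in
the pattern of $R\backslash J$. Hence they share no vertex, their union is a
subtree of $T$, and contracting each of them to one vertex gives back
$R\backslash J$. So $d$ is a monomorphism of the stated form, and the
contracted edges are the edges of the span that $d$ omits.
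\end{proof}

\section{Face relations and signs}

Number the vertices of $T$ from $0$ onwards, in the order in which they are
first met by a depth-first, left-to-right walk from the root. Let $\sharp v$
be the number of~$v$. Each face of $T$ \emph{deletes} one vertex $v$ and keeps
the order of the others. For an inner face, $v$ is the upper end of the
contracted edge, the merged vertex being identified with the lower end. We put
$$
\sgn(\partial)=
\begin{cases}
(-1)^{\sharp v+1} & \text{if $\partial$ is a top face},\\
(-1)^{\sharp v} & \text{otherwise},
\end{cases}
$$
except that both signs are reversed when $T$ is a corolla. These are the signs
of~\cite{GLW}.

An \emph{elementary face relation} is an equality
$\partial_1\partial_2=\partial_1'\partial_2'$ between two different
factorizations of a map into two faces. We describe factorizations as
sequences of operations performed on the target, so that $\partial_1$ comes
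first.

\begin{lem}\label{signs}
A composite of two faces has exactly two factorizations into two faces, and
they satisfy
$\sgn(\partial_1)\sgn(\partial_2)=-\sgn(\partial_1')\sgn(\partial_2')$.
\end{lem}
\begin{proof}
Let $S\subseteq T$ be the span of the composite. It misses at most two
vertices, and the possible factorizations are as follows.
\begin{itemize}
\item[{\rm (a)}] If $S=T$, two edges are contracted, in either order.
\item[{\rm (b)}] If $S$ misses one vertex, this vertex is removed and an inner
edge of $S$ is contracted, in either order.
\item[{\rm (c)}] If $S$ misses two vertices, both attached to edges of $S$,
they are removed in either order.
\item[{\rm (d)}] Otherwise $S$ misses a vertex $x$ attached to an edge of $S$,
and a vertex $y$ joined to $x$ by an edge $e$ not in $S$. Either we remove $y$
and then $x$, or we contract $e$ and then remove the merged vertex.
\end{itemize}
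The exception for corollas affects both factorizations equally, so we ignore
it. If a factorization deletes $x$ and $y$, the product of its signs is
$(-1)^{\sharp x+\sharp y}$, times $-1$ for each top face, times $-1$ if the
vertex with the smaller number is deleted first.

In (a), (b) and (c) the two factorizations delete the same vertices in
opposite orders and have equally many top faces. The same holds in (d) if $y$
is the lower end of $e$, since then neither has a top face. If $y$ is the
upper end of $e$, both delete $y$ and then $x$, and the one without a
contraction has exactly one more top face.
\end{proof}

\begin{lem}\label{presentation}
Every monomorphism is a composite of faces, and any two such factorizations
are connected by elementary face relations.
\end{lem}
\begin{proof}
Existence follows from Lemma~\ref{factor}, since a subtree can be enlarged to
$T$ one vertex at a time. Given a factorization, use (b) or (d) on any
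contraction that is directly followed by an outer face. This postpones or
eliminates the contraction, so after finitely many steps all the outer faces
come first. They cut $T$ down to the span $S$, and the order of the remaining
contractions is immaterial by (a).

It remains to connect two ways of cutting $T$ down to $S$, which we do by
induction on the number of vertices of $T$. Let them begin with the subtrees
$T'$ and $T''$. If $T'=T''$, the inductive hypothesis applies. Otherwise
$T'\cap T''$ is a subtree that contains $S$ and has two vertices fewer than
$T$. By induction we may assume that both ways pass next to $T'\cap T''$ and
agree from there on. They then differ by one elementary face relation.
\end{proof}

\section{Normal faces}

\begin{dfn}
For $v\in U(T)$, let $\delta_v\colon T\backslash v\To T$ be the section of
$\sigma_v$ that omits the edge $\out(v)$. The maps $\delta_v$ are the
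\emph{normal faces} of $T$.
\end{dfn}

The map $\delta_v$ is an inner face, unless $\out(v)$ is the root, in which
case it is outer. Along a maximal chain of unary vertices, the normal faces
are those that omit an edge other than the uppermost one, as in
\cite[Example~5.2]{GLW}. On $L_n$ they are the simplicial faces
$\partial_0,\ldots,\partial_{n-1}$, with the edges numbered upwards.

The composite $\pi_v=\delta_v\sigma_v$ moves $\out(v)$ to $\inn(v)$ and fixes
all other edges. So a map $f$ that omits $\out(v)$ satisfies $f=\pi_vf$, and
therefore factors through $\delta_v$.

\begin{lem}\label{open}
Let $d\colon R\To T$ be a monomorphism and let $w\in U(R)$. If the subtree
$d(w)$ has no nullary vertices, then $d\delta_w$ factors through a normal face
of $T$.
\end{lem}
\begin{proof}
Since $d(w)$ has exactly one leaf, it is a chain of unary vertices. If $v$ is
the lowest of them, then $d\delta_w$ omits $d(\out(w))=\out(v)$.
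\end{proof}

For $W\subseteq U(T)$, let $\pi_W\colon T\To T$ be the composite of the maps
$\pi_w$ with $w\in W$, applied in decreasing order of $\sharp w$. In this
order no edge is moved twice. Thus $\pi_W$ sends $\out(w)$ to $\inn(w)$ for
each $w\in W$ and fixes all other edges. By construction,
\begin{equation}\label{both}
\text{if $W\ne\emptyset$, then $\pi_W=\delta_w g=h\sigma_{w'}$ for some
$w,w'\in W$ and some maps $g,h$.}
\end{equation}
Extending composition bilinearly to formal sums of maps, we define
$$
p_T=\sum_{W\subseteq U(T)}(-1)^{|W|}\,\pi_W .
$$

\begin{lem}\label{cancel}
For every $v\in U(T)$ we have $p_T\delta_v=0$ and $\sigma_vp_T=0$.
\end{lem}
\begin{proof}
If $v\notin W$, the maps $\pi_W$ and $\pi_{W\cup\{v\}}$ differ only on the
edge $\out(v)$, which they send to $\out(v)$ and $\inn(v)$ respectively. The
face $\delta_v$ omits that edge, and $\sigma_v$ identifies the two values. In
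both sums the terms therefore cancel in pairs.
\end{proof}

\section{Dendroidal complexes}

A \emph{dendroidal abelian group} is a functor $A\colon\rpd^{\rm op}\To\A$. We
write $f^*$ for the action of a map $f$, or of a formal sum of maps. Faces and
collapses of open trees are open, so everything in this section and the next
can be read either for all trees or for open trees only. In the second case we
denote the categories by $\dAb^{\circ}$ and~$\dCh^{\circ}$.

\begin{dfn}[\cite{GLW}]
A \emph{dendroidal complex} $C$ consists of an abelian group $C_T$ for each
tree $T$ and a homomorphism $\partial^\sharp\colon C_T\To C_R$ for each face
$\partial\colon R\To T$. It is required that $\partial^\sharp=0$ when
$\partial$ is normal, and that
$\partial_2^\sharp\partial_1^\sharp=-(\partial_2')^\sharp(\partial_1')^\sharp$
for each elementary face relation
$\partial_1\partial_2=\partial_1'\partial_2'$. Morphisms are families of
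homomorphisms commuting with the maps $\partial^\sharp$.
\end{dfn}

Put $F_C(\partial)=\sgn(\partial)\partial^\sharp$. By Lemma~\ref{signs}, the
anticommutation rule says precisely that $F_C$ respects the elementary face
relations. By Lemma~\ref{presentation}, \emph{a dendroidal complex $C$ is
therefore the same as a contravariant functor $F_C$, from trees and
monomorphisms to abelian groups, that vanishes on normal faces}.

\subsection{Normalized and degenerate elements}
For a dendroidal abelian group $A$, consider the subgroups of $A_T$ given by
$$
(NA)_T=\bigcap_{v\in U(T)}\ker\delta_v^*,\qquad
(DA)_T=\sum_{v\in U(T)}\sigma_v^*(A_{T\backslash v}).
$$

\begin{prop}\label{split}
Let $A$ be any dendroidal abelian group.
\begin{itemize}
\item[{\rm (i)}] We have $A_T=(NA)_T\oplus(DA)_T$, and $p_T^*$ is the
projection onto $(NA)_T$.
\item[{\rm (ii)}] The only dendroidal subgroup of $A$ containing every
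$(NA)_T$ is $A$ itself.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{cancel}, the map $p_T^*$ takes values in $(NA)_T$ and vanishes
on $(DA)_T$. By \eqref{both}, the map $\id-p_T^*$ vanishes on $(NA)_T$ and
takes values in $(DA)_T$. This proves (i). Let $B$ be a subgroup as in (ii).
By induction on the number of vertices, $B_{T\backslash v}=A_{T\backslash v}$
for all $v\in U(T)$. Hence $B_T$ contains $(DA)_T$ as well as $(NA)_T$.
\end{proof}

\subsection{The normalized complex}
We call $A$ \emph{normalizable} if $\partial^*$ maps $(NA)_T$ into $(NA)_R$
for every face $\partial\colon R\To T$. The restrictions of the maps $d^*$
then form a functor on monomorphisms that vanishes on normal faces. The
corresponding dendroidal complex, with
$\partial^\sharp=\sgn(\partial)\partial^*$, is the \emph{normalized complex}
$NA$.

In \cite{GLW} the structure maps of $NA$ are obtained by restricting those of
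a Moore complex. These differ from $\sgn(\partial)\partial^*$ by combinations
of the maps $\delta_v^*$, which vanish on $(NA)_T$. So the construction of
\cite{GLW} makes sense exactly when $A$ is normalizable, and it then agrees
with ours.

\begin{prop}\label{normalizable}
Every object of $\dAb^{\circ}$ is normalizable.
\end{prop}
\begin{proof}
Let $\partial\colon R\To T$ be a face, $w\in U(R)$ and $x\in(NA)_T$. By
Lemma~\ref{open}, $\delta_w^*\partial^*x=(\partial\delta_w)^*x=0$.
\end{proof}

For arbitrary trees the same argument covers every face except the contraction
of an edge between a nullary vertex and a binary one. Such a face creates a
new unary vertex, and it is a real obstruction.

\begin{exa}\label{counterexample}
Consider the following inner face.
$$
\xy<0.08cm,0cm>:
(0,0)*=0{}="1";
(0,9)*=0{\bullet}="2";
(0,18)*=0{}="3";
(50,0)*=0{}="4";
(50,9)*=0{\bullet}="5";
(42,18)*=0{}="6";
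(58,18)*=0{\bullet}="7";
(-2.5,4)*{\scriptstyle r};
(-2.5,14)*{\scriptstyle a};
(47.5,4)*{\scriptstyle r};
(43,13)*{\scriptstyle a};
(57,13)*{\scriptstyle b};
(-10,0)*{L_1};
(60,0)*{T};
(23,12)*{\partial_b};
"1";"2" **\dir{-};
"2";"3" **\dir{-};
"4";"5" **\dir{-};
"5";"6" **\dir{-};
"5";"7" **\dir{-};
{\ar(12,9)*{};(34,9)*{}};
\endxy
$$
Let $A$ be the constant dendroidal abelian group $\Z$. Then $(NA)_T=\Z$,
because $T$ has no unary vertices, while $(NA)_{L_1}=0$. As $\partial_b^*$ is
the identity, $A$ is not normalizable. This contradicts
\cite[Proposition~6.3]{GLW}, whose proof assumes the conclusion of
Lemma~\ref{open} for such faces too.
\end{exa}

\section{The Dold-Kan correspondence}

We recall the functor $\Gamma$. For a dendroidal complex $C$, let
$$
(\Gamma C)_T=\bigoplus_{s\colon T\to R}C_R,
$$
where $s$ ranges over the collapses of $T$. Write $[s,c]$ for the element
$c\in C_R$ of the summand indexed by $s$. Given $f\colon S\To T$, factor
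$sf=ds'$ as in Lemma~\ref{factor} and set
$$
f^*[s,c]=[s',F_C(d)c].
$$
If $s'g=d's''$ is the factorization of $s'g$, then $sfg=(dd')s''$ is that of
$sfg$. Hence $g^*f^*=(fg)^*$, and $\Gamma C$ is a dendroidal abelian group,
functorial in $C$. For a collapse $s$ and a monomorphism $d$ we have
\begin{equation}\label{action}
s^*[\id,c]=[s,c],\qquad d^*[\id,c]=[\id,F_C(d)c].
\end{equation}
We identify $C_T$ with the summand indexed by $\id_T$.

\begin{prop}\label{counit}
For every dendroidal complex $C$, the group $\Gamma C$ is normalizable and
$N\Gamma C=C$.
\end{prop}
\begin{proof}
By \eqref{action}, the summand $C_T$ lies in $(N\Gamma C)_T$ and all other
summands lie in $(D\Gamma C)_T$. So $(N\Gamma C)_T=C_T$ by
Proposition~\ref{split}(i). Again by \eqref{action}, monomorphisms preserve
these subgroups and act on them through $F_C$.
\end{proof}

\begin{prop}\label{unit}
For normalizable $A$, the formula $\Psi_A[s,x]=s^*x$ defines an isomorphism
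$\Psi_A\colon\Gamma NA\To A$, natural in $A$.
\end{prop}
\begin{proof}
If $sf=ds'$, then $\Psi_Af^*[s,x]=(s')^*d^*x=f^*s^*x$. So $\Psi_A$ is a map of
dendroidal abelian groups, and it is clearly natural. It restricts to the
identity on $N\Gamma NA=NA$. Its image thus contains $NA$, and its kernel $K$
has $(NK)_T=K_T\cap(N\Gamma NA)_T=0$ for all $T$. Proposition~\ref{split}(ii),
applied to $A$ and to $K$, shows that the image is $A$ and that $K=0$.
\end{proof}

\begin{thm}\label{main}
The functors $N$ and $\Gamma$ form an adjoint equivalence
\begin{itemize}
\item[{\rm (i)}] between $\dAb^{\circ}$ and $\dCh^{\circ}$;
\item[{\rm (ii)}] between the full subcategory of normalizable objects of
$\dAb$ and $\dCh$.
\end{itemize}
The essential image of $\Gamma\colon\dCh\To\dAb$ is exactly this subcategory,
which is not all of $\dAb$.
\end{thm}
\begin{proof}
Combine Propositions~\ref{normalizable}, \ref{counit} and~\ref{unit} with
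Example~\ref{counterexample}. The unit is $\Psi^{-1}$ and the counit is the
identity. The triangle identities hold because $N\Psi_A=\id$ and, by
\eqref{action}, $\Psi_{\Gamma C}=\id$.
\end{proof}

\begin{rem}\label{robust}
The failure of $\Gamma$ to be an equivalence onto $\dAb$ can be seen directly.
For the tree $T$ of Example~\ref{counterexample} we have $(\Gamma C)_T=C_T$.
If $\delta$ is the normal face of $L_1$, then $(\partial_b\delta)^*$ is zero
on this group by \eqref{action}. On the constant group $\Z$ it is the
identity. This argument is independent of the signs, and of which face of
$L_1$ is declared normal.
\end{rem}

\begin{rem}
A tree that maps to a linear tree is linear, and $T\backslash J$ is linear
only if $T$ is. Hence $N$ and $\Gamma$ commute with restriction to linear
trees and with extension by zero from them. The only face of $L_n$ that is not
normal is $\partial_n$, with sign $(-1)^n$ for $n\ge 2$ and $+1$ for $n=1$. So
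on linear trees we recover $N_s$ and $\Gamma_s$, up to the sign of the
differential in degree one.
\end{rem}

\section{Twisted dendroidal complexes}

To reach all of $\dAb$, we follow each map $f^*$ by the projection onto
normalized elements. Borrowing a term from \cite{berger}, we call a map
$f\colon R\To T$ \emph{essential} if it is a monomorphism whose image contains
$\out(v)$ for every $v\in U(T)$. Equivalently, $f$ factors neither through a
degeneracy of $R$ nor through a normal face of $T$.

\begin{dfn}
A \emph{twisted dendroidal complex} consists of abelian groups $C_T$ and
homomorphisms $f^\natural\colon C_T\To C_R$, one for each essential map
$f\colon R\To T$, such that $\id^\natural=\id$ and
\begin{equation}\label{law}
g^\natural f^\natural=\sum_{W\subseteq U(R)}(-1)^{|W|}(f\pi_Wg)^\natural
\end{equation}
for all essential $g\colon S\To R$ and $f\colon R\To T$. Here $h^\natural$
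means $0$ if $h$ is not essential. Morphisms are families of homomorphisms
commuting with the maps $f^\natural$.
\end{dfn}

On open trees this is nothing new. By \eqref{both} and Lemma~\ref{open}, the
terms with $W\neq\emptyset$ vanish, and a composite of monomorphisms is
essential only if both factors are. So twisted complexes on open trees are
just the functors $F_C$. In Example~\ref{counterexample}, however, let
$f=\partial_b$ and let $g$ pick out the root of $L_1$. Viewing the edges $r$
and $a$ as maps $L_0\To T$, we get
$g^\natural f^\natural=r^\natural-a^\natural$, whereas in a dendroidal complex
$F_C(a)$ is forced to be zero.

We use Freyd's form of the Morita theorem \cite[Section~3]{mitchell}. Let
$\mathcal P$ be a small full subcategory of a cocomplete abelian category
$\mathcal C$. Suppose that its objects generate $\mathcal C$, and that
$\Hom(P,-)$ is exact and preserves direct sums for each $P\in\mathcal P$. Then
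$A\mapsto\Hom(-,A)$ is an equivalence from $\mathcal C$ to the category of
additive functors $\mathcal P^{\rm op}\To\A$.

\begin{thm}\label{twisted}
Sending $A$ to the groups $(NA)_T$, with the maps $f^\natural=p_R^*f^*$ for
essential $f\colon R\To T$, is an equivalence from $\dAb$ to the category of
twisted dendroidal complexes.
\end{thm}
\begin{proof}
By \eqref{both} and Lemma~\ref{cancel}, $p_T$ is idempotent. Let $P_T$ be the
direct summand that it cuts out of the representable object $\Z\rpd(-,T)$. The
Yoneda lemma and Proposition~\ref{split}(i) give $\Hom(P_T,A)=(NA)_T$. This
functor is exact and preserves direct sums, being a retract of evaluation at
$T$. The objects $P_T$ generate $\dAb$ by Proposition~\ref{split}(ii). So the
Morita theorem applies to them.

The group $\Hom(P_R,P_T)$ is spanned by the formal sums
$\langle f\rangle=p_Tfp_R$, for $f\colon R\To T$. By Lemma~\ref{cancel},
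$\langle f\rangle=0$ unless $f$ is essential. By \eqref{both},
$\langle f\rangle-f$ is a combination of maps that are not essential. Hence
the elements $\langle f\rangle$ with $f$ essential form a basis. The identity
of $P_T$ is $\langle\id\rangle$, and
$$
\langle f\rangle\langle g\rangle=p_Tfp_Rgp_S
=\sum_{W\subseteq U(R)}(-1)^{|W|}\langle f\pi_Wg\rangle .
$$
Comparing with \eqref{law}, we see that the additive contravariant functors on
the objects $P_T$ are exactly the twisted dendroidal complexes. Finally,
$\langle f\rangle$ acts on $(NA)_T$ as $p_R^*f^*$.
\end{proof}

\end{document}
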